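\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\operatorname{Prob}(M)}
\newcommand{\Dens}{\operatorname{Dens}_+(M)}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\na}{\nabla^{(\alpha)}}
\newcommand{\nabar}{\overline{\nabla}^{(\alpha)}}

\title[Metricity of the Amari--\v{C}encov $\alpha$-connections]{A curvature-free proof of the metricity theorem for the Amari--\v{C}encov $\alpha$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
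We give a short proof of a theorem of Bauer, Le Brigant and Maor: the $\alpha$-connection is the Levi-Civita connection of a Riemannian metric for every $\alpha\in\R$ on the space $\Dens$ of positive densities, and exactly for $\alpha\in\{-1,0,1\}$ on the space $\Prob$ of probability densities. The original non-existence proof computes the curvature tensor, reduces to metrics conformal to the Fisher--Rao metric, and then eliminates the conformal factor. We replace these steps by the differentiation of one explicit vector field. A compatible metric would force the moments $\int f^{(1+\alpha)/2}$ and $\int f^{\alpha}$ of the density $f$ to have linearly dependent differentials. For $\alpha\notin\{-1,0,1\}$ this is impossible, because a quadratic equation has at most two roots.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In information geometry, a space of densities carries the Fisher--Rao metric together with a line of torsion-free connections, the Amari--\v{C}encov $\alpha$-connections \cite{cencov,amari}. The connection with $\alpha=0$ is the Levi-Civita connection of the Fisher--Rao metric, and one may ask which of the others are Levi-Civita connections of some different metric.

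Bauer, Le Brigant and Maor \cite{BLM} settled this question, which they attribute to Modin, for smooth densities on a closed manifold $M$. On $\Dens$ all $\alpha$-connections are metric \cite[Theorem~3.3]{BLM}, whereas on $\Prob$ only those with $\alpha\in\{-1,0,1\}$ are \cite[Theorem~4.2]{BLM}. The difficulty lies in excluding every metric for the remaining values of $\alpha$. Their argument, the only earlier one known to us, has four steps. They compute the curvature tensor, deduce that a compatible metric is conformal to the Fisher--Rao metric, derive an equation for the conformal factor, and construct test vectors showing that the factor is constant. For particular parametric models, non-metricity has also been studied by Inoguchi \cite{inoguchi}, among left-invariant metrics, and by Coatanhay and Dr\'emeau \cite{CD}, through holonomy.

In this note we prove both theorems in full, directly from the definitions and without any of these four steps.

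\subsection{Main results and future directions}

Write densities as functions $f$ relative to a fixed probability density, and set
\[
\tau=\frac{1+\alpha}{2},\qquad I_s(f)=\int f^s\quad(s\in\R).
\]
The content of the note is as follows:
\begin{enumerate}
\item
The existence statements, on $\Dens$ (Theorem~\ref{thm:dens}) and on $\Prob$ (Theorem~\ref{thm:prob}), follow from the product rule. The metrics are those of \cite{BLM}, and we only shorten their verification.
\item
Our main contribution is the proof of non-existence in Theorem~\ref{thm:prob}. The covariant derivative of the vector field
\[
X(f)=f^\tau-I_\tau(f)\,f
\]
on $\Prob$ is a multiple of the identity, so $X$ would be a closed conformal field of any compatible metric. The differentials of $I_\tau$ and $I_\alpha$ would then both vanish on the hyperplane orthogonal to $X$. They are, however, linearly independent at a generic density, except in the three cases of Figure~\ref{fig:summary}.
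\item
The same proof applies to finite sample spaces with at least three points, and this bound is sharp (Corollary~\ref{cor:finite}). We have no analogue of $X$ on a general exponential family, and do not address the question raised in \cite{BLM} about such families.
\end{enumerate}

Two ingredients come from earlier work. The property of closed conformal fields that we need (Lemma~\ref{lem:radial}) is classical in finite dimensions; see Montiel \cite[Proposition~1]{montiel}, or \cite[Proposition~6.1]{LP}. We prove it in a few lines that are also valid for weak metrics in infinite dimensions. The field $X$ is, up to a constant factor, the Fisher--Rao gradient of an $\alpha$-divergence, and such gradients are known to flow along unparametrized geodesics \cite[Proposition~3]{ohara}. What is new here, as far as we know, is the use of this field as an obstruction to metricity.

\begin{figure}[ht]
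\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$ & $-1$ & $0$ & $1$ & otherwise\\
\hline
differentials on $\Prob$ & $DI_\tau=0$ & $DI_\alpha=0$ & $DI_\tau=DI_\alpha=0$ & generically independent\\
\hline
a compatible metric & $G^{-1}$ & $G^0$ & $\tilde G^1$ & none\\
\hline
\end{tabular}
\caption{The $\alpha$-connection on $\Prob$ is metric exactly when $I_\tau$ or $I_\alpha$ is one of the constant moments $I_0=I_1=1$. The metrics are defined in \eqref{eq:Galpha} and \eqref{eq:G1}.}
\label{fig:summary}
\end{figure}

\subsection*{Structure of the paper}

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:dens} treats positive densities. Section~\ref{sec:prob} treats probability densities, first on a manifold and then on a finite set.

\section{Background: Densities, metrics and the $\alpha$-connections}\label{sec:background}

\subsection{The spaces of densities}

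Let $M$ be a closed oriented manifold of positive dimension, and fix a smooth positive density $\lambda$ of total mass one. We identify each density, and each tangent vector to a space of densities, with its Radon--Nikodym derivative with respect to $\lambda$. Abbreviating $\int_M u\,\lambda$ to $\int u$, we have
\[
\Dens=\{f\in C^\infty(M): f>0\},\qquad
\Prob=\Big\{f\in\Dens:\int f=1\Big\}.
\]
These are open subsets of affine Fr\'echet spaces. Their tangent spaces are $C^\infty(M)$ and $\{a\in C^\infty(M):\int a=0\}$, respectively.

We write $Dh.a$ for the derivative of a function or vector field $h$ on one of these spaces in the direction $a$. For example,
\begin{equation}\label{eq:DI}
DI_s.a=s\int f^{s-1}a.
\end{equation}
The bracket of two vector fields is $[X,Y]=DY.X-DX.Y$. By the symmetry of second derivatives,
\begin{equation}\label{eq:bracket}
D(Dh.Y).X-D(Dh.X).Y=Dh.[X,Y].
\end{equation}

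A \emph{Riemannian metric} $g$ is a smooth field of positive definite symmetric bilinear forms; it need not induce the topology of the tangent spaces. A connection $\nabla$ is the \emph{Levi-Civita connection} of $g$ if it is torsion-free, that is, $\nabla_ab-\nabla_ba=[a,b]$, and
\begin{equation}\label{eq:compatible}
D\big(g(b,c)\big).a=g(\nabla_ab,c)+g(b,\nabla_ac)
\end{equation}
for all vector fields $a,b,c$.

\subsection{The $\alpha$-connections}

In the present notation, \cite[Definitions~2.3 and~2.5]{BLM} read as follows.

\begin{definition}[$\alpha$-connections]
Let $\alpha\in\R$ and $\tau=\frac{1+\alpha}{2}$. The $\alpha$-connections $\na$ on $\Dens$ and $\nabar$ on $\Prob$ are
\begin{equation}\label{eq:connections}
\na_ab=Db.a-\tau\frac{ab}{f},\qquad
\nabar_ab=\na_ab+\tau\Big(\int\frac{ab}{f}\Big)f.
\end{equation}
\end{definition}

Both are torsion-free, since the terms added to $Db.a$ are symmetric in $a$ and $b$. Only \eqref{eq:compatible} is therefore in question.

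\section{The $\alpha$-connections on $\Dens$}\label{sec:dens}

We first recall the metrics introduced in \cite{BLM}.

\begin{definition}[$\alpha$-Fisher--Rao metric]
For $\alpha\in\R$ and $f\in\Dens$, set
\begin{equation}\label{eq:Galpha}
G^\alpha_f(b,c)=\int f^{-\alpha-1}bc=\int (f^{-\tau}b)(f^{-\tau}c).
\end{equation}
The Fisher--Rao metric is $G^0$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.3]{BLM}}]\label{thm:dens}
For every $\alpha\in\R$, the connection $\na$ is the Levi-Civita connection of $G^\alpha$ on $\Dens$.
\end{theorem}

\begin{proof}
For any vector field $b$, the product rule gives
\begin{equation}\label{eq:product}
D(f^{-\tau}b).a=f^{-\tau}Db.a-\tau f^{-\tau-1}ab=f^{-\tau}\,\na_ab.
\end{equation}
Differentiating the last integral in \eqref{eq:Galpha} therefore yields \eqref{eq:compatible}.
\end{proof}

\begin{remark}
Identity \eqref{eq:product} expresses the familiar fact that $f^{1-\tau}$, or $\log f$ if $\alpha=1$, is an affine coordinate for $\na$; see \cite{amari} and \cite[Theorem~3.5]{BLM}.
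\end{remark}

\section{The $\alpha$-connections on $\Prob$}\label{sec:prob}

\subsection{The metricity theorem}

We now turn to the main theorem. For functions $u,v$ on $M$, write $\Cov(u,v)=\int uv-\int u\int v$.

\begin{theorem}[{\cite[Theorem~4.2]{BLM}}]\label{thm:prob}
There is a Riemannian metric on $\Prob$ with Levi-Civita connection $\nabar$ exactly when $\alpha\in\{-1,0,1\}$. In detail:
\begin{itemize}
\item For $\alpha\in\{-1,0\}$, the restriction of $G^\alpha$ is such a metric.
\item For $\alpha=1$, such a metric is
\begin{equation}\label{eq:G1}
\tilde G^1_f(b,c)=\Cov(b/f,\,c/f).
\end{equation}
\item For all other $\alpha$ there is no such metric, even on a nonempty open subset of $\Prob$.
\end{itemize}
\end{theorem}

The last assertion rests on two lemmas. The first involves no metric.

\begin{lemma}[The vector field]\label{lem:field}
The vector field $X(f)=f^\tau-I_\tau(f)f$ is tangent to $\Prob$ and satisfies
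\[
\nabar_aX=(\tau-1)I_\tau\,a,\qquad DI_\tau.X=\tau\,(I_\alpha-I_\tau^2).
\]
\end{lemma}

\begin{proof}
Clearly $\int X=0$. For $a$ with $\int a=0$ we have
\[
DX.a=\tau f^{\tau-1}a-I_\tau a-\tau\Big(\int f^{\tau-1}a\Big)f,\qquad
\frac{aX}{f}=f^{\tau-1}a-I_\tau a,\qquad
\int\frac{aX}{f}=\int f^{\tau-1}a.
\]
On substituting into \eqref{eq:connections}, the terms containing $f^{\tau-1}a$ cancel and $(\tau-1)I_\tau a$ remains. By \eqref{eq:DI},
$DI_\tau.X=\tau\int(f^{2\tau-1}-I_\tau f^\tau)$, which is the second formula since $2\tau-1=\alpha$.
\end{proof}

The second lemma does not use the form of the connection.

\begin{lemma}[Closed conformal fields, cf.\ \cite{montiel}]\label{lem:radial}
On an open subset of $\Prob$, let $g$ be a Riemannian metric with Levi-Civita connection $\nabla$. Let $X$ be a nowhere vanishing vector field and $\rho$ a function such that $\nabla_aX=\rho\,a$ for all $a$. Call a smooth function $h$ \emph{radial} if $Dh.a=0$ whenever $g(a,X)=0$. Then:
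\begin{enumerate}[label=$(\alph*)$]
\item\label{it:closed} If $h$ is radial, so is $Dh.X$.
\item\label{it:rho} The function $\rho$ is radial.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $a$ orthogonal to $X$ at one point extends to the field $Y=a-\frac{g(a,X)}{g(X,X)}X$, which is orthogonal to $X$ everywhere. The bracket $[X,Y]$ is then also orthogonal to $X$, because
\[
g([X,Y],X)=g(\nabla_XY,X)-g(\nabla_YX,X)=-g(Y,\nabla_XX)-g(\nabla_YX,X)=-2\rho\,g(Y,X)=0.
\]
For radial $h$, both $Dh.Y$ and $Dh.[X,Y]$ thus vanish identically, and \eqref{eq:bracket} gives $D(Dh.X).Y=0$. This proves \ref{it:closed}.

For \ref{it:rho}, take $h=\frac12\log g(X,X)$. By \eqref{eq:compatible}, $Dh.a=\rho\,g(a,X)/g(X,X)$ for all $a$. Hence $h$ is radial, and by \ref{it:closed} so is $Dh.X=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Let $\alpha\notin\{-1,0,1\}$, so that $\alpha$, $\tau$ and $\tau-1$ are nonzero. Suppose that $\nabar$ is the Levi-Civita connection of a metric $g$ on a nonempty open set. Choose a density $f$ in this set that takes at least three values, which a small perturbation always achieves. Then $y=f^{\tau-1}$ also takes at least three values. In particular $X(f)=(y-I_\tau(f))f$ is not the zero vector, and we may work in a neighborhood of $f$ on which $X$ does not vanish.

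By Lemma~\ref{lem:field} and Lemma~\ref{lem:radial}\ref{it:rho}, the function $I_\tau$ is radial. By Lemma~\ref{lem:radial}\ref{it:closed}, so is
\[
I_\alpha=I_\tau^2+\tau^{-1}DI_\tau.X.
\]
Since $\alpha-1=2(\tau-1)$, the differentials of these two functions at $f$ are
\[
DI_\tau.a=\tau\int y\,a,\qquad DI_\alpha.a=\alpha\int y^2a.
\]
Both vanish on the hyperplane $g$-orthogonal to $X(f)$, so they are linearly dependent. Thus for some $(c_1,c_2)\neq(0,0)$, the function $u=c_1y+c_2y^2$ satisfies $\int ua=0$ whenever $\int a=0$. Taking $a=u-\int u$ shows that $u$ is constant. But a nonconstant polynomial of degree at most two cannot take the same value at three points. This contradiction proves non-existence.

For existence, recall from \eqref{eq:connections} that $\nabar_ab-\na_ab$ is a scalar multiple of $\tau f$. If $\alpha=-1$, this difference is zero. If $\alpha=0$, it is orthogonal to every tangent vector $c$ of $\Prob$, since $G^0_f(f,c)=\int c=0$. In both cases \eqref{eq:compatible} follows from Theorem~\ref{thm:dens}.

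If $\alpha=1$, then \eqref{eq:product} shows that $D(b/f).a$ and $(\nabar_ab)/f$ differ by a constant function on $M$. Adding a constant to either argument does not change $\Cov$, so differentiating \eqref{eq:G1} gives \eqref{eq:compatible}. Finally, $\tilde G^1$ is positive definite: the variance $\tilde G^1_f(b,b)$ vanishes only if $b$ is a constant multiple of $f$, and then $\int b=0$ forces $b=0$.
\end{proof}

\begin{remark}[Geometric interpretation]
For $\tau\neq0$, the field $X$ is the Fisher--Rao gradient of $I_\tau/\tau$. For $\alpha\neq\pm1$, the function $I_\tau$ is an affine function of the $\alpha$-divergence between $\lambda$ and $f\lambda$. Lemma~\ref{lem:radial} says, in infinitesimal form, that a compatible metric would make the flow of $X$ carry level sets of this divergence to level sets. This is what happens on the Fisher--Rao sphere, where $I_{1/2}$ is a height function. For $\alpha\notin\{-1,0,1\}$ it fails, because the rate $\tau(I_\alpha-I_\tau^2)$ at which $I_\tau$ changes under the flow varies along the level sets.
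\end{remark}

\subsection{Finite sample spaces}

Finally, let $M$ be a set of $N\geq2$ points and let $\lambda$ be the uniform probability measure. Then $\Prob$ is the open simplex of dimension $N-1$, and \eqref{eq:connections} defines its usual $\alpha$-connections.

\begin{corollary}\label{cor:finite}
If $N\geq3$, then $\nabar$ is the Levi-Civita connection of a Riemannian metric on the open simplex exactly when $\alpha\in\{-1,0,1\}$. If $N=2$, it is a Levi-Civita connection for every $\alpha$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:prob} applies unchanged, provided that every nonempty open set contains a density taking at least three values. This holds for $N\geq3$. For $N=2$ the simplex is an interval. In a coordinate $x$ we have $\nabar_{\partial_x}\partial_x=\Gamma(x)\partial_x$, and the metric $e^{2F(x)}dx^2$ with $F'=\Gamma$ satisfies \eqref{eq:compatible}.
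\end{proof}

\end{document}
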